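\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\id}{{\rm id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the $Z$-set unknotting theorem for N\"obeling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every homeomorphism between $Z$-sets of two N\"obeling spaces of the same
dimension extends over the spaces. We derive this theorem directly from the
definition of a N\"obeling space, without partitions, PL-manifolds or
shrinking. The characterization theorem for N\"obeling spaces is the case of
empty $Z$-sets.
\bigskip\\
{\bf Math. Subj. Class.:} 55M10, 54F45, 54C55.
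\end{abstract}

\section{Introduction}

An integer $n\geq 0$ is fixed throughout, and the spaces in this section are
separable and metrizable. By a N\"obeling space we mean a completely
metrizable $n$-dimensional space $X$ with two properties:

(i) if $Z_0$ is closed in $Z$ and $\dim Z\leq n$, then each map $Z_0\to X$ has
an extension $Z\to X$;

(ii) if $Z$ is completely metrizable, $\dim Z\leq n$ and $\mathcal U$ is an
open cover of $X$, then each map $Z\to X$ is $\mathcal U$-close to a closed
embedding.

A closed set $A\subset X$ is a $Z$-set if for each open cover $\mathcal U$ of
$X$ some map $X\to X\setminus A$ is $\mathcal U$-close to the identity. Our
purpose is to give a short proof of

\begin{theorem}\label{main}
For $i=1,2$ let $A_i$ be a $Z$-set in an $n$-dimensional N\"obeling space
$X_i$. Then every homeomorphism $h:A_1\to A_2$ is the restriction of a
homeomorphism $X_1\to X_2$.
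\end{theorem}

Levin \cite[Theorem 1.2 of the 2005 preprint]{l1} proved this under the extra
assumption that the spaces $X_i\setminus A_i$ are modeled on triangulated
manifolds. We do not use that assumption. So, taking $A_i=\emptyset$, we also
get the characterization theorem: there is only one $n$-dimensional N\"obeling
space. Theorem \ref{main} as stated is due to Levin \cite{l1,l2} and Nag\'orko
\cite{n}; see also Ageev \cite{a} and, for $n=1$, Kawamura, Levin and Tymchatyn
\cite{klt}. The proofs in \cite{a,l1,n} construct matching partitions of the
two spaces, and much of their length goes into raising the connectivity of the
pieces and of their intersections. The short proof of Toru\'nczyk's theorems in
\cite{dlm} concerns infinite dimensions and takes unknotting in a model space
as given.

We work with maps instead of partitions. Roughly, a map is $\e$-soft if disks
of dimension $\leq n$ lift through it, relative to the boundary, with error
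$\e$. We show that a $\delta$-soft map $Y\to X$ has an approximate inverse
$X\to Y$ which is $\e$-soft, with $\e$ as small as we please. Iterating, we get
maps that converge to the required homeomorphism. The inverse is a composition
$X\to W\to Y$, where $W$ is $X$ with $2n+1$ mapping cylinders attached. The map
$W\to Y$ is obtained by an induction in which source and target change places
at each step (\ref{improve}). The map $X\to W$ stretches a neighborhood of a
polyhedron in $X$ over the cylinders (\ref{stretch}).

Several ideas come from earlier work. Approximate softness is a standard
notion \cite{c}, and Chigogidze and Nag\'orko \cite{cn} deduced from \cite{n}
that sufficiently soft maps of N\"obeling manifolds are close to
homeomorphisms. The principle that a map which is highly connected on one scale
can be made so on finer scales belongs to the theory of $UV^k$-maps of
Bestvina--Walsh and Ferry. The closest precedent we know for our main step is
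the theorem of Bryant, Ferry and Mio \cite{bfm} on compact ENRs with disjoint
disks, and the plan of enlarging the source by cells and then mapping the source
to the enlargement is borrowed from that theory. Our use of mapping cylinders
goes back to Whitehead \cite{w}, the stretching resembles the Edwards trick (see
\cite{dlm}), and the final limit is an approximate intertwining in the sense of
Elliott \cite{el}. No result of these papers is assumed. We use only textbook
facts on paracompactness, dimension, retracts and CW-complexes \cite{en,fp,h}.

\section{Preliminaries}

\subsection{General}\label{general}

We put $I=[0,1]$, and $k$ denotes an integer with $0\leq k\leq n$. The symbol
$O(\e)$ stands for a quantity bounded by $K\e$, where $K$ depends only on $n$.
In proving a statement for all $\e>0$, it is enough to obtain it with $O(\e)$
in place of $\e$.

A \emph{sphere} in $V$ is a map $S^{j-1}\to V$, and its extensions $D^j\to V$
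are the \emph{disks} that it bounds. We include the empty sphere ($j=0$), whose
disks are the points of $V$. A space is $(k-1)$-connected if all spheres of
dimension $<k$ bound disks.

Mapping cylinders will carry the quotient topology, so we have to allow some
non-metrizable spaces. Call $V$ \emph{tame} if it is regular and Lindel\"of
(hence paracompact) and $LC^{n-1}$. The last condition means that each
neighborhood of a point contains a smaller one in which all spheres of dimension
$<n$ bound disks in the larger. By Kuratowski's theorem \cite{h}, property (i)
makes a N\"obeling space tame and $(n-1)$-connected. A \emph{complex} is a
countable locally finite CW-complex. It is a separable, locally compact,
metrizable ANR \cite{fp}, so it is tame and completely metrizable.

All pseudometrics are bounded and continuous. If a pseudometric dominates a
compatible metric, it is a compatible metric too, and it is complete if the
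smaller one is. For a map $f:U\to V$ and a pseudometric $\rho$ on $V$ put
$f^*\rho(x,y)=\rho(f(x),f(y))$. The distance between maps is the supremum
distance. An $\e$-homotopy is one with tracks of diameter $\leq\e$.

A pseudometric is \emph{$k$-linear} if for each $s>0$ every sphere of dimension
$<k$ and diameter $\leq s$ bounds a disk of diameter $\leq 4s$.

\begin{proposition}\label{linear}
On a tame $(k-1)$-connected space $V$, every pseudometric $\rho_0$ is dominated
by a $k$-linear one.
\end{proposition}
\pf After rescaling, $\rho_0\leq 1$. Choose open covers
$\mathcal U_0=\{V\},\mathcal U_1,\dots$ as follows: $\mathcal U_i$ has
$\rho_0$-mesh $\leq 2^{-i}$, and the $\mathcal U_{i+1}$-star of each member of
$\mathcal U_{i+1}$ lies in a member of $\mathcal U_i$ in which all spheres of
dimension $<k$ from that star bound disks. For any such star-refining sequence,
the metrization lemma \cite[Theorem 8.1.10]{en} gives a pseudometric
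$\rho\leq1$ such that $\mathcal U_i$ has $\rho$-mesh $\leq2^{-i}$ and any two
points at distance $<2^{-i}$ lie in one member of $\mathcal U_i$. Then
$\rho_0\leq2\rho$. If $2^{-i-2}\leq s<2^{-i-1}$, a sphere of dimension $<k$ and
diameter $\leq s$ lies in a $\mathcal U_{i+1}$-star, so it bounds a disk of
diameter $\leq 2^{-i}\leq4s$. For $s\geq1/2$ any disk will do. Thus $\rho$ and
$2\rho$ are $k$-linear.\epf

From now on we choose linear pseudometrics without further comment.

\subsection{Soft maps}\label{soft}

Let $f:U\to V$ be a map and $\rho$ a pseudometric on $V$. In this subsection
distances in $U$ are measured by $f^*\rho$. A sphere $a$ in $U$ is
\emph{$\e$-good} if for every disk $b$ in $V$ bounded by $fa$ there is a disk
$\bar a$ bounded by $a$ with $\rho(f\bar a,b)\leq\e$. The map $f$ is
\emph{$(k,\e)$-soft} if all spheres of dimension $<k$, the empty one included,
are $\e$-good. The identity map is $(k,\e)$-soft for all $\e$. If $f$ is
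$(k,\e)$-soft and $V$ is $(k-1)$-connected, then so is $U$.

\medskip
(S1) \emph{If $g:V\to V'$ is $(k,\e')$-soft for $\rho'$ and $f$ is
$(k,\e)$-soft for $\rho\geq g^*\rho'$, then $gf$ is $(k,\e+\e')$-soft.}

(S2) \emph{If a sphere $a$ is $\e$-homotopic to an $\e$-good sphere $a'$, then
$a$ is $3\e$-good.}
\medskip

For (S1), lift twice. For (S2), let $b$ be a disk bounded by $fa$. On a thin
collar of the boundary let $\bar a$ be the homotopy from $a$ to $a'$. On the
remaining disk define $b'$ to be $f$ composed with the reversed homotopy on a
second thin collar, and a rescaled copy of $b$ inside it. For thin enough
collars $f\bar a$ and $b'$ are $2\e$-close to $b$ where they are defined. Now
lift $b'$, which is bounded by $fa'$.

Call a pair $(Z,Z_0)$ \emph{$k$-cellular} if $Z$ is obtained from $Z_0$ in at
most $2(n+1)^2$ rounds, each of which attaches a family of cells of dimension
$\leq k$. (The value of the bound is unimportant.) CW-pairs of dimension
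$\leq k$ are examples.

\begin{proposition}\label{lift}
Let $\rho$ be $k$-linear and $f:U\to V$ be $(k,\e)$-soft. Assume that either

{\rm(a)} $(Z,Z_0)$ is $k$-cellular, or

{\rm(b)} $k=n$, $U$ is tame and metrizable, and $Z_0$ is a closed subset of a
separable metrizable space $Z$ with $\dim Z\leq n$.

\noindent If $a:Z_0\to U$ and $b:Z\to V$ satisfy $\rho(fa,b|Z_0)\leq\e$, then
$a$ extends to a map $\bar a:Z\to U$ with $\rho(f\bar a,b)=O(\e)$.
\end{proposition}
\pf Every point of $V$ is within $\e$ of a point of $f(U)$. Filling a sphere in
$V$ and lifting the disk, we also see that
\begin{equation}\label{fill}
\parbox{0.8\textwidth}{a sphere in $U$ of dimension $<k$ and diameter $\leq s$
bounds a disk of diameter $O(s+\e)$.}
\end{equation}
In case (a) it suffices to treat $(Z,Z_0)=(D^j,S^{j-1})$ with $j\leq k$.
Triangulate $D^j$ so that the $b$-images of the simplices have diameter
$\leq\e$, lift the interior vertices within $\e$, and extend over the skeleta by
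(\ref{fill}). Case (b) is the same argument applied to a nerve, and is written
out in \ref{nerve}.\epf

We note two consequences, for $\rho$ and $f$ as in the proposition.

\medskip
(S3) \emph{A map which is $\e$-close to $f$ is $(k,O(\e))$-soft.}

(S4) \emph{If $(Z,Z_0)$ is $(k-1)$-cellular, then $\e$-close maps
$a_0,a_1:Z\to U$ that agree on $Z_0$ are $O(\e)$-homotopic relative to $Z_0$.}
\medskip

For (S3) use the pair $(D^j,S^{j-1})$. For (S4) use the pair
$(Z\times I,\,Z\times\partial I\cup Z_0\times I)$ and $b(z,t)=fa_0(z)$. These
statements will often be applied with $f=\id$.

\subsection{Replacing a space by a complex}

\begin{proposition}\label{complex}
Let $V$ be tame and $(k-1)$-connected, $\rho$ a pseudometric on $V$ and $\e>0$.
There is a $(k,\e)$-soft map $\lambda:L\to V$ from a complex of dimension
$\leq k$.
\end{proposition}
\pf We may assume that $\rho$ is $k$-linear. For $k=0$ take a countable
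$\e$-dense subset of $V$ with the discrete topology. For $k>0$ take, by
induction, a $(k-1,\e)$-soft map $\mu:M\to V$ from a complex of dimension $<k$.
Let $K\e$ be the bound given for $\mu$ by Proposition \ref{lift}(a). Among the
$(k-1)$-spheres in $M$ of $\mu^*\rho$-diameter $\leq(2K+1)\e$ choose a uniformly
dense sequence $a_1,a_2,\dots$. Since $M$ is an ANR, each of these spheres is
$\e$-homotopic to some $a_i$.

Form $L$ from $M\times[0,\infty)$ by attaching, for each $i$, a $k$-cell along
the copy of $a_i$ in $M\times\{i\}$. Put $\lambda(x,t)=\mu(x)$, and map each new
cell to a disk of diameter $O(\e)$. A sphere of dimension $<k$ in $L$ can be
pushed off the new cells and then slid into $M=M\times\{0\}$, and this is an
$O(\e)$-homotopy. By (S2) it remains to show that such spheres $a$ in $M$ are
$O(\e)$-good for $\lambda$.

In dimensions $<k-1$ this holds by the choice of $\mu$. Let $b:D^k\to V$ be
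bounded by $\mu a$. Triangulate $D^k$ so that the $b$-images of the simplices
have diameter $\leq\e$, and extend $a$ to a lift of the $(k-1)$-skeleton into
$M$ with error $\leq K\e$. The lifted boundary of a $k$-simplex is
$\e$-homotopic to some $a_i$, so it bounds a disk of diameter $O(\e)$ in $L$.
These disks complete the lift.\epf

\subsection{Moving off a $Z$-set}

The next fact is well known (cf.\ \cite{bbmw,c}). We include a proof.

\begin{proposition}\label{push}
Let $X$ be a N\"obeling space, $d$ a pseudometric on $X$ and $\e>0$. Let
$A\subset X$ be a $Z$-set or a closed $\sigma$-compact set. There is a map
$\xi:X\to X$ with $d(\xi,\id)\leq\e$ and $\overline{\xi(X)}\cap A=\emptyset$.
Moreover, every map to $X$ from a separable completely metrizable space of
dimension $\leq n$ is $\e$-close to a closed embedding whose image misses $A$.
\end{proposition}
\pf Compact sets are $Z$-sets: a closed embedding $X\times\mathbb N\to X$ close
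to the projection sends almost all the sets $X\times\{i\}$ off a given compact
set. So in both cases $A$ is a countable union of $Z$-sets.

We may assume that $d$ is a complete $n$-linear metric. Propositions
\ref{complex} and \ref{lift}(b) give a complex $L$ of dimension $\leq n$ and
maps $\lambda:L\to X$, $\kappa:X\to L$ with $d(\lambda\kappa,\id)=O(\e)$. By
(ii) we may take $\lambda$ to be a closed embedding. Let $\eta:L\to(0,1]$ be
continuous and tend to $0$ at infinity. Let $\mathcal M$ be the space of maps
$L\to X$ at finite distance from $\lambda$, where the distance between $\mu$ and
$\mu'$ is $\sup_z d(\mu(z),\mu'(z))/\eta(z)$. This space is complete. Its
members are proper because $\lambda$ is, so they have closed images.

For a compact $E\subset L$ and a $Z$-set $A'$, the maps $\mu\in\mathcal M$ with
$\mu(E)\cap A'=\emptyset$ form an open set. This set is dense. Indeed, if
$\mu\in\mathcal M$, each point of $X$ has a neighborhood on whose
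$\mu$-preimage $\eta$ is bounded away from $0$. Hence $\zeta\mu$ is close to
$\mu$ in $\mathcal M$ when $\zeta:X\to X\setminus A'$ is $\mathcal U$-close to
the identity for a fine enough cover $\mathcal U$. By Baire's theorem some
$\mu\in\mathcal M$ with $d(\mu,\lambda)\leq\e$ misses $A$. Put $\xi=\mu\kappa$.

For the last assertion, compose the given map with $\xi$ and apply (ii) with a
cover of small mesh that refines
$\{X\setminus A,\ X\setminus\overline{\xi(X)}\}$.\epf

\subsection{Attaching cylinders}\label{cyl}

Let $U$ be tame, $C$ tame and metrizable, and $p:C\to U$ a map. Gluing
$C\times I$ to $U$ by $(c,0)\sim p(c)$ is called \emph{attaching a cylinder}
with \emph{base} $C$. The images of the sets $\{c\}\times I$ are its
\emph{segments}. The resulting space is again tame. It is Lindel\"of, and it is
normal by Tietze's theorem. The $LC^{n-1}$ property needs checking only at points
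$x\in U$. If $G$ is an open neighborhood of $x$ and $x\in U_1\subset G\cap U$
with $U_1$ open in $U$, then
$$U_1\cup\{(c,t):p(c)\in U_1,\ \{c\}\times[0,t]\subset G\}$$
is an open neighborhood of $x$ which deforms into $U_1$ within $G$. So the
property is inherited from $U$.

An \emph{expansion of $U$ of length $m$} is a space $W=W_m$, where $W_0=U$ and
$W_i$ is $W_{i-1}$ with a cylinder attached. Collapsing the segments, from the
last cylinder to the first, gives the \emph{projection} $\pi:W\to U$. For
$t=(i-1+s)/m$ with $1\leq i\leq m$ and $s\in I$, let $\phi_t:W\to W$ be the
projection onto $W_i$ followed by the truncation
$(c,s')\mapsto(c,\min(s,s'))$ of the $i$-th cylinder. This is a homotopy, and
\begin{equation}\label{flow}
\phi_0=\pi,\qquad\phi_1=\id,\qquad\phi_s\phi_t=\phi_{\min(s,t)}.
\end{equation}

\subsection{Improving softness by an expansion}\label{improve}

In the next proposition $\delta$ is a coarse scale, measured in a control space
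$B$, and $\e$ is an arbitrarily fine scale. Only case (b) is needed later. Case
(a) carries the induction.

\begin{proposition}\label{expand}
Let $f:U\to V$ and $\beta:V\to B$ be maps of tame spaces, and let $d$ be an
$n$-linear pseudometric on $B$. Assume that $\beta f$ is $(k,\delta)$-soft and
that either

{\rm(a)} $k<n$ and $\beta$ is $(k+1,\delta)$-soft, or

{\rm(b)} $k=n$, $\beta$ is $(n,\delta)$-soft, $V$ is metrizable and $f$ has a
continuous right inverse.

\noindent Then for every pseudometric $\rho$ on $V$ and every $\e>0$ the map $f$
extends to a $(k,\e)$-soft map $F:W\to V$, where $W$ is an expansion of $U$ of
length $2k+1$ and the $\beta F$-image of every segment has diameter $O(\delta)$.
In case {\rm(a)} all the bases are complexes of dimension $\leq k$.
\end{proposition}
\pf We use induction on $k$. By the softness of $\beta$, the space $V$ is
$k$-connected in case (a) and $(k-1)$-connected in case (b). So we may assume
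that $\rho$ is $(k+1)$-linear or $k$-linear respectively, that
$\rho\geq\beta^*d$, and that $\e\leq\delta$.

\medskip\noindent{\bf Adding a copy of the target.}
There are a $(k,\e)$-soft map $\lambda:L\to V$, a map $p:L\to U$, and a homotopy
from $fp$ to $\lambda$ with tracks of $\beta^*d$-diameter $O(\delta)$. In case
(a) take $\lambda$ from Proposition \ref{complex}, get $p$ by lifting
$\beta\lambda$ through $\beta f$ with Proposition \ref{lift}(a), and apply (S4)
to $\beta$. In case (b) take $L=V$, $\lambda=\id$, a right inverse $p$ of $f$,
and the constant homotopy.

Let $U'$ be $U$ with a cylinder attached along $p$, and identify $L$ with the
free end $L\times\{1\}$. The homotopy extends $f$ to a map $f':U'\to V$ with
$f'|L=\lambda$. If $k=0$, then $W=U'$ and $F=f'$ are as required. Let $k>0$.

\medskip\noindent{\bf Reversing the direction.}
Sliding spheres into $U$ and using (S2), we see that $\beta f'$ is
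$(k,O(\delta))$-soft. In particular $U'$ is $(k-1)$-connected, so it has a
$k$-linear pseudometric $\rho'\geq(f')^*\rho$. By (S1), the map
$\beta f'|L=\beta\lambda$ is $(k,2\delta)$-soft. Hence case (a) for $k-1$
applies to the inclusion $L\to U'$ and the control map $\beta f'$. It extends
the inclusion to a map
$$G:Q\to U'$$
which is $(k-1,\e)$-soft for $\rho'$. Here $Q$ is an expansion of $L$ of length
$2k-1$ whose bases $C_i$ are complexes of dimension $<k$, and the
$\beta f'G$-images of its segments have diameter $O(\delta)$. Note that $(Q,L)$
is $k$-cellular.

There are a retraction $q:Q\to L$ and an $O(\e)$-homotopy in $(V,\rho)$ from
$f'G$ to $\lambda q$. In case (a) get $q$ by lifting $f'G$ through $\lambda$
with Proposition \ref{lift}(a), and get the homotopy from (S4) for $\id_V$,
using that $\rho$ is $(k+1)$-linear. In case (b) put $q=f'G$.

Let $L'$ be a second copy of $L$, and form the double mapping cylinder
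$$W=U'\cup(Q\times I)\cup L',\qquad (z,0)\sim G(z)\in U',\quad
(z,1)\sim q(z)\in L'.$$
Define $F$ as $f'$ on $U'$, as the last homotopy on $Q\times I$, and as
$\lambda$ on $L'$. The $F$-images of the vertical intervals $\{z\}\times I$ have
diameter $O(\e)$.

\medskip\noindent{\bf The space $W$ is an expansion.}
Since $q|L=\id$, the subspace $U'\cup(L\times I)\cup L'$ is $U'$ with a cylinder
with base $L$ attached. Then each cylinder $C_i\times I$ of $Q$ in turn
contributes $C_i\times I^2$, attached along $C_i\times J$, where $J$ consists of
three sides of the square. As $(I^2,J)$ is homeomorphic to $(I^2,I\times\{0\})$,
this is a cylinder with base $C_i\times I$. The $\beta F$-image of
$\{c\}\times I^2$ is within $O(\e)$ of the $\beta f'G$-image of a segment of
$Q$, so it has diameter $O(\delta)$. Thus $W$ is an expansion of $U$ of length
$2+(2k-1)$ with the required bases and segments.

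\medskip\noindent{\bf The map $F$ is soft.}
Spheres of dimension $<k$ in $L'$ are $\e$-good, since $\lambda$ is soft. By
(S2) it suffices to move any sphere $a:S\to W$ of dimension $<k$ into $L'$ by an
$O(\e)$-homotopy with respect to $F^*\rho$.

The $I$-coordinate defines a height function on $W$. Triangulate $S$ so that the
height of $a$ varies by less than $1/2$ on each closed simplex. Let $S_-$ be the
union of the simplices that meet $a^{-1}(U')$, let $S_+$ be the union of the
others, and put $S_0=S_-\cap S_+$. Let $M=(Q\times I)\cup L'$ be the mapping
cylinder of $q$ alone. The natural map $M\to W$ is a homeomorphism over
$W\setminus U'$, so $a|S_+$ factors through $M$.

First move the points of height $t$ vertically to height $\max(0,2t-1)$. After
this $a(S_-)\subset U'$, and $a|S_+$ comes from a map $a_+:S_+\to M$ which sends
$S_0$ into $Q=Q\times\{0\}$, with $Ga_+=a$ on $S_0$. Since $\dim S\leq k-1$,
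Proposition \ref{lift}(a) for $G$ extends $a_+|S_0$ to a map $a_-:S_-\to Q$ with
$\rho'(Ga_-,a|S_-)=O(\e)$. Since $\rho'$ is $k$-linear, (S4) for $\id_{U'}$
gives an $O(\e)$-homotopy from $a|S_-$ to $Ga_-$ relative to $S_0$. Now the
whole sphere comes from the map $a_-\cup a_+:S\to M$, and we slide it vertically
into $L'$.\epf

\subsection{Stretching a N\"obeling space over an expansion}\label{stretch}

We first state the case of a product with an interval. The function $t$ below
records how deep a point lies in a rapidly shrinking sequence of neighborhoods
of $C$. It is constructed in \ref{depthproof}.

\begin{proposition}\label{depth}
Let $X$ be a N\"obeling space with an $n$-linear pseudometric $d$. Let $A$ and
$C$ be disjoint closed subsets, with $C$ homeomorphic to a complex, and let
$r:X\to C$ be a retraction with $d(r,\id)\leq\e$. Let $\sigma$ be a pseudometric
on $C\times I$ such that $\sigma((c,0),(c',0))\leq d(c,c')+\e$ for all
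$c,c'\in C$. Then there is a map $t:X\to I$ which vanishes on $A$ and for which
$(r,t):X\to C\times I$ is $(n,O(\e))$-soft.
\end{proposition}

\begin{proposition}\label{onto}
Let $W$ be an expansion of a N\"obeling space $X$, with projection $\pi$, and
let $A$ be a $Z$-set in $X$. For every pseudometric $\sigma$ on $W$ and every
$\e>0$ there is an $(n,\e)$-soft map $u:X\to W$ with
$\sigma(\pi u,\id_X)\leq\e$ and $u(A)\subset X$.
\end{proposition}
\pf Replace $\sigma$ by $\max_t\phi_t^*\sigma$. By (\ref{flow}), no $\phi_t$ now
increases distances. Let $d\geq\sigma|X$ be an $n$-linear pseudometric on $X$.
The space $W$ is tame and homotopy equivalent to $X$. So Proposition
\ref{complex} gives a complex $C$ of dimension $\leq n$ and a map
$\lambda:C\to W$ which is $(n,\e)$-soft for $\sigma+\pi^*d$.

The homotopy $\phi_t$ moves $W$ into $X$ within the fibers of $\pi$. By (S2) and
(S1), the maps $\pi$ and $\pi\lambda$ are $(n,O(\e))$-soft for $d$. Using
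Proposition \ref{push}, identify $C$ with a closed subset of $X$ that misses
$A$, so that the inclusion is $\e$-close to $\pi\lambda$. By (S3) the inclusion
is $(n,O(\e))$-soft. Hence Proposition \ref{lift}(b) extends $\id_C$ to a
retraction $r:X\to C$ with $d(r,\id)=O(\e)$.

Let $\Phi:W\times I\to W$ be the map $\Phi(w,t)=\phi_t(w)$. Move $(w,t)$ through
the points $(\phi_s(w),t)$, with $s$ decreasing from $1$ to $t$, and then
through the points $(\phi_t(w),s)$, with $s$ increasing from $t$ to $1$. By
(\ref{flow}) this deforms $W\times I$ into $W\times\{1\}$ within the fibers of
$\Phi$. So $\Phi$ is $(n,O(\e))$-soft by (S2). The map $\lambda\times\id_I$ is
$(n,\e)$-soft for $\Phi^*\sigma$: lift the first coordinate and keep the second.
Thus
$$H:C\times I\to W,\qquad H(c,t)=\phi_t\lambda(c),$$
is $(n,O(\e))$-soft.

Since $H(c,0)=\pi\lambda(c)$, we have
$\sigma(H(c,0),H(c',0))\leq d(c,c')+2\e$. Apply Proposition \ref{depth} to
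$H^*\sigma$, with $O(\e)$ in place of $\e$, and put $u(x)=H(r(x),t(x))$. This
map is $(n,O(\e))$-soft by (S1). The map $\pi u=\pi\lambda r$ is $O(\e)$-close
to the identity, and $u(A)\subset X$ because $t$ vanishes on $A$.\epf

\section{Proof of Theorem \ref{main}}

The theorem is obtained by iterating the following statement. The constant $K$
in it depends only on $n$.

\begin{proposition}\label{step}
Let $X$ and $Y$ be N\"obeling spaces, $A$ a $Z$-set in $X$, and $h:A\to Y$ a
map. Let $g:Y\to X$ be $(n,\delta)$-soft for an $n$-linear metric $d$ on $X$,
and let $gh=\id_A$. Then for every pseudometric $\rho$ on $Y$ and every $\e>0$
the map $h$ extends to an $(n,\e)$-soft map $f:X\to Y$ with
$d(gf,\id)\leq K\delta$.
\end{proposition}

We deduce the theorem first.

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Fix bounded complete metrics $\rho_1,\rho_2$ on $X_1,X_2$, and read the indices
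of $X_i$, $A_i$ and $\rho_i$ modulo $2$. Let $h_i:A_{i+1}\to A_i$ be $h^{-1}$
for odd $i$ and $h$ for even $i$. For $i\geq1$ we construct an $n$-linear metric
$d_i\geq\rho_i$ on $X_i$ and an extension $f_i:X_{i+1}\to X_i$ of $h_i$ which is
$(n,\delta_i)$-soft for $d_i$.

Take any $d_1$ and, by (i), any extension $f_1$. Since $X_2$ is
$(n-1)$-connected, $f_1$ is $(n,\delta_1)$-soft if $\delta_1$ exceeds the
$d_1$-diameter of $X_1$. For $i\geq2$ put $\delta_i=2^{-i}$. Given $d_i$ and
$f_i$, choose an $n$-linear $d_{i+1}\geq\rho_{i+1}+f_i^*\rho_i$. Proposition
\ref{step} with $g=f_i$ gives $f_{i+1}$ such that
\begin{equation}\label{inverse}
d_i(f_if_{i+1},\id)\leq K\delta_i .
\end{equation}
It follows that
$$\rho_i(f_i,f_{i+2})\leq\rho_i(f_i,f_if_{i+1}f_{i+2})
+\rho_i(f_if_{i+1}f_{i+2},f_{i+2})\leq K\delta_{i+1}+K\delta_i .$$
So the maps with even indices converge uniformly to a map $f:X_1\to X_2$ that
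extends $h$, and those with odd indices converge uniformly to a map
$g:X_2\to X_1$. Passing to the limit pointwise in (\ref{inverse}), we get
$fg=\id$ and $gf=\id$.\epf

\noindent{\bf Proof of Proposition \ref{step}.}
We may assume that $\rho$ is $n$-linear, $\rho\geq g^*d$ and $\e\leq\delta$.

\medskip\noindent{\bf Choosing a first inverse.}
By Proposition \ref{push} there is a closed embedding $e:Y\to X$ with
$d(e,g)\leq\delta$ and $e(Y)\cap A=\emptyset$. Apply Proposition \ref{lift}(b)
to $g$, with $b=\id_X$ and with $a$ equal to $e^{-1}$ on $e(Y)$ and to $h$ on
$A$. We get a map $f_0:X\to Y$ such that
$$f_0e=\id_Y,\qquad f_0|A=h,\qquad d(gf_0,\id)=O(\delta).$$
By (S3) for $\id_X$, the map $gf_0$ is $(n,O(\delta))$-soft.

\medskip\noindent{\bf Making the inverse soft.}
Proposition \ref{expand}(b), with $\beta=g$, extends $f_0$ to an $(n,\e)$-soft
map $F:W\to Y$ on an expansion of $X$. A point $w\in W$ is joined to $\pi(w)$ by
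a chain of at most $2n+1$ segments. Hence $d(gF,gf_0\pi)=O(\delta)$, and so
$d(gF,\pi)=O(\delta)$.

Take $u:X\to W$ from Proposition \ref{onto} with $\sigma=F^*\rho+\pi^*d$. Then
$Fu$ is $(n,2\e)$-soft and $d(gFu,\id)=O(\delta)$. For $x\in A$ we have
$u(x)=\pi u(x)$ and $F(x)=h(x)$, so $\rho(Fu(x),h(x))\leq\e$. By Proposition
\ref{lift}(b) for $\id_Y$, the map $h$ extends to $f:X\to Y$ with
$\rho(f,Fu)=O(\e)$. Then $d(gf,\id)=O(\delta)$, and $f$ is $(n,O(\e))$-soft by
(S3).\epf

\section{Appendix}

\subsection{Lifting maps of $n$-dimensional spaces}\label{nerve}

We prove Proposition \ref{lift}(b) by the classical construction of Kuratowski
and Dugundji. By (\ref{fill}) the space $U$ is $(n-1)$-connected, so it has a
compatible $n$-linear metric $m\geq f^*\rho$. Give $Z$ a compatible metric that
dominates $b^*\rho$. Take a locally finite cover $\{G_v\}$ of $Z\setminus Z_0$
by non-empty open sets, no $n+2$ of which have a common point, such that
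$\diam G_v\leq\min(\e,\dist(G_v,Z_0))$. (Distances to the empty set are
infinite.) Pick points $z_v\in G_v$.

We define a map $\psi$ from the nerve of this cover to $U$. If
$\dist(z_v,Z_0)\leq\e$, put $\psi(v)=a(z_v')$, where $z_v'\in Z_0$ is within
$2\dist(z_v,Z_0)$ of $z_v$. Otherwise choose $\psi(v)$ so that $f\psi(v)$ is
within $\e$ of $b(z_v)$. In both cases $\rho(f\psi(v),b(z_v))\leq3\e$. Now extend
over the skeleta. If the image of the boundary of a simplex has $m$-diameter
$s\leq\e$, fill it by a disk of $m$-diameter $\leq4s$. If not, fill it by
(\ref{fill}). The image of every simplex then has $f^*\rho$-diameter $O(\e)$.

Let $\bar a$ equal $a$ on $Z_0$, and on $Z\setminus Z_0$ let it be a canonical
map to the nerve followed by $\psi$. Then $\rho(f\bar a,b)=O(\e)$. If
$z\in Z\setminus Z_0$ tends to $z_0\in Z_0$, the points $\psi(v)$ with
$z\in G_v$ tend to $a(z_0)$. Hence the simplex spanned by these $v$, with all
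its faces, is eventually filled by the first rule, and the $m$-diameter of its
image tends to $0$. So $\bar a$ is continuous.\epf

\subsection{Constructing the depth function}\label{depthproof}

We prove Proposition \ref{depth}, using only Propositions \ref{linear},
\ref{lift} and \ref{push} and properties (S2) and (S4).

\medskip\noindent{\bf Rescaling.}
By the compactness of $I$ and a partition of unity there is a map
$\kappa:C\to(0,1]$ such that $\sigma((c,t),(c,t'))\leq\e$ whenever
$|t-t'|\leq\kappa(c)$. Identify $C\times[0,\infty]$ with $C\times I$ by
$(c,s)\mapsto(c,1-\exp(-\kappa(c)s))$. For finite $s,s'$ we then have
\begin{equation}\label{slow}
\sigma((c,s),(c,s'))\leq\e(|s-s'|+1).
\end{equation}
As a retract of $X$, the space $C$ is $(n-1)$-connected. Choose an $n$-linear
pseudometric $\rho$ on $C$ which dominates $d$ and
$\max_s\sigma((c,s),(c',s))$, and write $\rho$ also for its extension $r^*\rho$
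to $X$. Note that $d\leq\rho+2\e$ on $X$.

\medskip\noindent{\bf Choosing neighborhoods.}
There are open sets $X=N_0\supset N_1\supset\cdots$, with
$\overline{N_{i+1}}\subset N_i$, $\bigcap N_i=C$ and $N_1\cap A=\emptyset$, such
that for all $i\geq0$:

\medskip
(N1) some map $\xi_i:X\to X\setminus N_{i+1}$ with $\rho(\xi_i,\id)\leq\e$ is
the identity outside $N_i$ and sends $N_i$ into itself;

(N2) every sphere $a$ of dimension $<n$ in $N_{i+1}$ is $\e$-homotopic (for
$\rho$) to $ra$ within $N_i$.
\medskip

Indeed, given $N_i$, take a map $\chi:X\to I$ equal to $0$ on $C$ and to $1$
outside $N_i$. Let $m$ be an $n$-linear pseudometric on $X$ which dominates
$\rho$ and $|\chi(x)-\chi(x')|$, and let $\eta>0$ be so small that the two
quantities $O(\eta)$ below are at most $\min(\e,1/6)$. Proposition \ref{push}
gives $\xi$ with $m(\xi,\id)\leq\eta$ and $\overline{\xi(X)}\cap C=\emptyset$.
By Proposition \ref{lift}(b) for $\id_X$ there is a map $\xi_i$, equal to $\xi$
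on $\{\chi\leq1/3\}$ and to the identity on $\{\chi\geq2/3\}$, with
$m(\xi_i,\id)=O(\eta)$. It sends $N_i$ into itself, and its image lies in the
closed set $E=\overline{\xi(X)}\cup\{\chi\geq1/6\}$, which misses $C$.

Let $N_{i+1}$ be an open neighborhood of $C$ which misses $A\cup E$, on which
$m(x,r(x))\leq\eta$, and which lies within $2^{-i}$ of $C$ in some fixed
compatible metric. Then (N1) holds. By (S4) a sphere $a$ as in (N2) is
$O(\eta)$-homotopic for $m$ to $ra$. This homotopy stays in
$\{\chi\leq1/3\}\subset N_i$, which proves (N2).

For $i\geq1$ let $\tau_i:X\to I$ equal $1$ on $N_{i+1}$ and $0$ outside $N_i$,
and put $\tau=\sum\tau_i$. This is a map $X\to[0,\infty]$ which vanishes on $A$
and satisfies
\begin{equation}\label{level}
i-1\leq\tau\leq i\quad\mbox{on }N_i\setminus N_{i+1}.
\end{equation}
It remains to show that $(r,\tau):X\to C\times[0,\infty]$ is $(n,O(\e))$-soft.

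\medskip\noindent{\bf Lifting a disk.}
Let $a$ be a sphere of dimension $<n$ in $X$. Apply Proposition \ref{push} and
(S4) with an $n$-linear pseudometric that dominates $(r,\tau)^*\sigma$. They
show that $a$ is $\e$-homotopic to a sphere that misses $C$. By (S2) we may
therefore assume that $a$ misses $C$, so that $\tau a$ is finite. Let
$(c,\theta):D\to C\times[0,\infty]$ be a disk bounded by $(ra,\tau a)$. For
large $R$, replacing $\theta$ by $\min(\theta,R)$ keeps the boundary and moves
the disk by at most $\e$. So we may assume that $\theta$ is finite.

Triangulate $D$ so that on each simplex $\theta$ varies by at most $1$ and $c$
varies by at most $\e$ with respect to $\rho$. The \emph{index} of a simplex
$\Delta$ is the integer $\lceil\min_\Delta\theta\rceil$. We extend $a$ over the
skeleta to a map $\bar a:D\to X$ such that on each $j$-simplex $\Delta$ of index
$i$:

\medskip
($*$) $\bar a(\Delta)\cap N_{i+2j+3}=\emptyset$ and $d(\bar a,c)=O(\e)$;

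($**$) if $i\geq n$, then $\bar a(\Delta)\subset N_{i-j}$ and
$\rho(\bar a,c)=O(\e)$.
\medskip

For $\Delta\subset\partial D$ both conditions hold, since $c=ra$ there and
$a(\Delta)\subset N_i\setminus N_{i+3}$ by (\ref{level}). Send an interior
vertex $v$ of index $i$ to $\xi_i(c(v))$. Now let $j\geq1$ and let $\bar a$ be
defined on $\partial\Delta$. The faces of $\Delta$ have index $i$ or $i+1$, so
$\bar a(\partial\Delta)$ misses $N_{i+2j+2}$.

If $i<n$, fill $\bar a|\partial\Delta$ by a disk of $d$-diameter $O(\e)$, using
the linearity of $d$. If $i\geq n$, this sphere lies in $N_{i-j+1}$ and has
$\rho$-diameter $O(\e)$. Move it into $C$ by (N2) and fill it there, using the
linearity of $\rho$ on $C$. This gives a disk in $N_{i-j}$ of $\rho$-diameter
$O(\e)$. In both cases let $\bar a|\Delta$ be the disk followed by
$\xi_{i+2j+2}$. By (N1) the boundary is unchanged and ($*$) and ($**$) hold.

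Finally we compare $(r\bar a,\tau\bar a)$ with $(c,\theta)$ on a simplex of
index $i$. If $i\geq n$, then $\rho(r\bar a,c)=O(\e)$, and
$|\tau\bar a-\theta|=O(1)$ by (\ref{level}). By (\ref{slow}) and the choice of
$\rho$, the two maps are $O(\e)$-close for $\sigma$. If $i<n$, then both
$\tau\bar a$ and $\theta$ are $O(1)$. By (\ref{slow}) the two maps are
$O(\e)$-close to $(r\bar a,0)$ and $(c,0)$ respectively, and by the hypothesis
on $\sigma$ the distance between these is at most $d(r\bar a,c)+\e=O(\e)$.\epf

\end{document}
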